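\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Inv}{\mathcal I_{\mathbb P}}
\newcommand{\Prob}{\operatorname{Pr}}

\title[A short proof of quenched large deviations]
{A short proof of quenched large deviations for skew products
with almost-sure fiber specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Zhou and Zhou recently proved a quenched level--2 large deviation
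principle for measurable skew products, assuming almost-sure fiber
specification, a common lower and upper energy function, and upper
semicontinuity of fiber entropy. We give a short, self-contained proof of
this theorem and of its two one-sided versions. The upper bound is a coding
estimate. For the lower bound we glue independent random orbit segments and
estimate the Shannon entropy of the resulting point. No ergodic
decomposition, Katok entropy formula or variational principle is used. The
proof also gives more. The upper bound holds for all closed sets without
any assumption on the entropy map, and in the full principle upper
semicontinuity of entropy follows from the other hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quenched large deviations for empirical measures}
When a system is driven by a random environment, one can freeze a typical
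environment and ask how much mass is carried by the initial points whose
orbits have prescribed statistics. Let $\theta$ be an invertible,
bimeasurable, ergodic measure-preserving transformation of a Polish space
$\Omega$ with Borel $\sigma$-algebra $\mathcal F$ and probability $\PP$.
Let $(M,d)$ be a compact metric space and $\omega\mapsto F_\omega$ a Borel
family of homeomorphisms of $M$. On $X=\Omega\times M$ put
\[
 \Theta(\omega,x)=(\theta\omega,F_\omega x),\qquad
 F_\omega^j=F_{\theta^{j-1}\omega}\circ\dots\circ F_\omega,\qquad
 \E_n(\omega,x)=\frac1n\sum_{j=0}^{n-1}\delta_{\Theta^j(\omega,x)}.
\]
The map $\Theta$ is measurable but need not be continuous. Give the space
$\Prob(X)$ of Borel probabilities the narrow topology, and for
$D\subset\Prob(X)$ write
\[
 M_n(\omega,D)=\{x\in M:\E_n(\omega,x)\in D\}.
\]
This set is open or closed whenever $D$ is. Given reference probabilities
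$\nu_\omega$ on $M$, the quenched level--2 problem is to find the
exponential decay rate of $\nu_\omega(M_n(\omega,D))$ for almost every
$\omega$.

For a single map, Young \cite{Young} obtained deviation bounds by combining
specification with estimates on the mass of Bowen balls. Pfister and
Sullivan \cite{PS05,PS18} expressed such estimates through energy functions.
They derived the lower bound from entropy density of ergodic measures, and
the upper bound for general closed sets from upper semicontinuity of
entropy; see also \cite{EKW,CTY}. Quenched results for particular classes
of random systems are due to Kifer \cite{Kifer91,Kifer96} and to Liu and
Zhao \cite{LiuZhao}. Liu, Zhou and Zhou \cite{LZZ} recently carried the
energy-function method over to the general setting above. Our purpose is to
give a simpler proof of their Theorems~1--3.

\subsection{Setting and main results}
Let $\Prob_\PP(X)$ consist of the probabilities with marginal $\PP$ on
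$\Omega$, and let $\Inv$ be the set of its $\Theta$-invariant elements. The
disintegration of $\rho\in\Prob_\PP(X)$ is denoted by $(\rho_\omega)$, and
the fiber entropy of $\rho\in\Inv$ by $h_\rho(F)\in[0,\infty]$; see
Section~\ref{sec:entropy}. We write $\mu(g)=\int g\,d\mu$,
$S_ng=\sum_{j=0}^{n-1}g\circ\Theta^j$, and
\[
 d_\omega^n(x,y)=\max_{0\le j<n}d(F_\omega^jx,F_\omega^jy),\qquad
 B_\omega(x,n,\epsilon)=\{y\in M:d_\omega^n(x,y)<\epsilon\}.
\]
Let $\cL=L^1(\Omega,C(M))$ be the space of functions $g:X\to\R$ that are
measurable in $\omega$, continuous in $x$, and satisfy
$\|g\|:=\int\sup_x|g(\omega,x)|\,d\PP<\infty$. A measurable function
$X\to\R$ is an \emph{upper normal integrand} if some sequence in $\cL$
decreases to it at every point of almost every fiber. Fix a reference
measure $\nu\in\Prob_\PP(X)$, not necessarily invariant.

\begin{definition}\label{def:energy}
Let $T:X\to\R$ be measurable, with $|T(\omega,\cdot)|\le b(\omega)$ almost
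surely for some $b\in L^1(\PP)$. Set
\[
 \Delta_n(\omega,x,\epsilon)
 =\frac1n\Bigl(\log\nu_\omega(B_\omega(x,n,\epsilon))+S_nT(\omega,x)\Bigr).
\]
We call $T$ a \emph{lower energy function} if $T$ is an upper normal
integrand and, almost surely,
\begin{equation}\label{eq:low}
 \lim_{\epsilon\searrow0}\liminf_{n\to\infty}\inf_{x\in M}
 \Delta_n(\omega,x,\epsilon)\ge0.
\end{equation}
We call $T$ an \emph{upper energy function} if $-T$ is an upper normal
integrand and, almost surely,
\begin{equation}\label{eq:up}
 \lim_{\epsilon\searrow0}\limsup_{n\to\infty}\sup_{x\in M}
 \Delta_n(\omega,x,\epsilon)\le0.
\end{equation}
\end{definition}

In \cite{LZZ}, energy functions are required to be nonnegative, and upper
ones to be essentially bounded. Definition~\ref{def:energy} includes all of
them, since a nonnegative upper normal integrand is dominated by an element
of $\cL$. Define $I_T:\Prob(X)\to[-\infty,\infty]$ by
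\[
 I_T(\rho)=\rho(T)-h_\rho(F)\quad\text{for }\rho\in\Inv,\qquad
 I_T(\rho)=+\infty\quad\text{otherwise}.
\]
As usual, $\inf\varnothing=+\infty$ and $\log0=-\infty$.

\begin{theorem}\label{thm:upper}
Let $T$ be an upper energy function. For all $\omega$ in a set
$\Omega_{\rm up}$ of full measure and all closed $K\subset\Prob(X)$,
\begin{equation}\label{eq:UB}
 \limsup_{n\to\infty}\frac1n\log\nu_\omega(M_n(\omega,K))\le-\inf_KI_T.
\end{equation}
\end{theorem}

The lower bound requires the following gluing property from \cite{LZZ}.

\begin{definition}\label{def:spec}
We say that $\Theta$ has \emph{almost-sure fiber specification} if to each
$\epsilon>0$ there corresponds $m=m(\epsilon)\in\mathbb N$ with the
following property for almost every $\omega$. Whenever
$0\le a_1\le b_1<\dots<a_k\le b_k$ are integers with $a_{i+1}>b_i+m$, and
$x_1,\dots,x_k\in M$, some $x\in M$ satisfies
\[
 d\bigl(F_\omega^{a_i+j}x,F_{\theta^{a_i}\omega}^jx_i\bigr)<\epsilon
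 \qquad(1\le i\le k,\ 0\le j\le b_i-a_i).
\]
\end{definition}

\begin{theorem}\label{thm:lower}
Let $\Theta$ have almost-sure fiber specification and let $T$ be a lower
energy function. For all $\omega$ in a set $\Omega_{\rm low}$ of full
measure and all open $G\subset\Prob(X)$,
\begin{equation}\label{eq:LB}
 \liminf_{n\to\infty}\frac1n\log\nu_\omega(M_n(\omega,G))\ge-\inf_GI_T.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ldp}
Let $\Theta$ have almost-sure fiber specification and let $T$ be both a
lower and an upper energy function. For all $\omega$ in a set
$\Omega_{\rm LD}$ of full measure, \eqref{eq:UB} holds for all closed $K$
and \eqref{eq:LB} holds for all open $G$. We have $\inf I_T=0$, and $I_T$ is
a good rate function: it is lower semicontinuous and its sublevel sets are
compact. Moreover, $\rho\mapsto h_\rho(F)$ is finite and upper
semicontinuous on $\Inv$.
\end{theorem}

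\begin{corollary}[Level--1 and Laplace principles]\label{cor:consequences}
In the situation of Theorem~\ref{thm:ldp}, let $\omega\in\Omega_{\rm LD}$.
For each $g\in C_b(X)$, the laws of $S_ng(\omega,\cdot)/n$ under
$\nu_\omega$ satisfy the large deviation principle with good rate function
$J_g(a)=\inf\{I_T(\rho):\rho(g)=a\}$. For each $\Phi\in C_b(\Prob(X))$,
\[
 \lim_{n\to\infty}\frac1n\log\int_Me^{n\Phi(\E_n(\omega,x))}\,d\nu_\omega(x)
 =\sup_{\Prob(X)}(\Phi-I_T).
\]
\end{corollary}

These statements contain Theorems~1--3 of \cite{LZZ} and their corollaries.
There \eqref{eq:UB} is proved when $K$ is convex or the entropy map is upper
semicontinuous, and upper semicontinuity is a hypothesis of Theorem~3.

\subsection{The method and its relation to previous work}
To our knowledge, the only earlier proof in this generality is that of
\cite{LZZ}. Its lower bound uses the ergodic decomposition of fiber entropy
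to approximate $\rho$ by a finite mixture of ergodic measures, and applies
the random Katok formula to each component. It makes the estimates uniform
by Egorov's theorem, and waits for returns to the resulting set before
gluing. The random variational principle supplies finiteness of entropy,
and zero entropy is a separate case.

We instead draw orbit segments of one fixed length independently from $\rho$
itself. Independence gives the law of large numbers, which replaces
ergodicity. It also cannot decrease the entropy of the itinerary. Hence the
point shadowing these segments usually has the right statistics and has
large Shannon entropy, so there must be many points with the right
statistics (Lemma~\ref{lem:pack}). None of the steps listed above is needed.

The upper bound in \cite{LZZ} constructs an invariant measure from separated
sets by Misiurewicz's method. This requires passing conditional entropy to
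the limit along measures with varying base marginals. The measure obtained
lies in a closed convex hull, which is the source of the convexity and
semicontinuity assumptions. We construct no limit measure. We start from
$\rho$ and use its block probabilities to count the orbits whose empirical
measures are near $\rho$ (Lemma~\ref{lem:code}).

The results we quote are the ergodic theorems of Birkhoff and Kingman,
applied only to the base, and textbook facts on narrow convergence and
entropy.

The ingredients have precedents. Independent blocks are a classical device
for lattice systems, used by F\"ollmer and Orey \cite{FO} to approximate
stationary measures by ergodic ones; Eizenberg, Kifer and Weiss \cite{EKW}
obtained such approximations under specification. We use the blocks at
finite time on a single fiber, so no ergodic measure has to be produced. The
counting in Lemma~\ref{lem:code} is a standard coding argument; compare
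Bowen \cite{Bowen} and Shields \cite{Shields}. For a single map, that lemma
is due to Pfister and Sullivan \cite{PS07}, and the deterministic case of
Theorem~\ref{thm:upper} can be deduced from their result. Passing from local
bounds to a principle with a lower semicontinuous rate is the Ruelle--Lanford
method; see \cite[Section~4.1.2]{DZ} and \cite{CJPS}. In related recent work,
Nan \cite{Nan} proves a Laplace-type formula for the nonlinear fiber pressure
of one observable, using the random Brin--Katok formula and variational
principle.

Section~\ref{sec:gibbs} applies the results to Gibbs states, and
Section~\ref{sec:prelim} contains three preliminary lemmas. The upper bound
is proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} reduces the
lower bound to a packing lemma, which is proved in Section~\ref{sec:pack}.
Section~\ref{sec:ldp} combines the two bounds.

\section{Gibbs states on fibers}\label{sec:gibbs}
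Since our energy functions may be signed and unbounded, a Gibbs estimate
provides one directly. This section is not used later.

\begin{corollary}\label{cor:gibbs}
Let $\Theta$ have almost-sure fiber specification. Suppose that $f\in\cL$
and $p\in\R$ satisfy, almost surely,
\[
 \lim_{\epsilon\searrow0}\limsup_{n\to\infty}\sup_{x\in M}\frac1n
 \bigl|\log\nu_\omega(B_\omega(x,n,\epsilon))-S_nf(\omega,x)+np\bigr|=0.
\]
Then Theorem~\ref{thm:ldp} and Corollary~\ref{cor:consequences} apply, and
the rate on $\Inv$ is $p-\rho(f)-h_\rho(F)$.
\end{corollary}

\begin{proof}
The function $T=p-f$ lies in $\cL$ and satisfies \eqref{eq:low} and
\eqref{eq:up}.
\end{proof}

The examples of \cite[Section~2]{LZZ} are the Gundlach--Kifer Gibbs states
\cite{GK} of systems that are Anosov and topologically mixing on fibers.
Such systems have fiber specification by \cite[Theorem~A]{LiuLiu}. The Gibbs
estimate and pressure formula recorded in \cite[Section~2]{LZZ} give the
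displayed hypothesis, with $p$ the fiber pressure of $f$. Thus the two
coboundary corrections made there are not needed for the large deviation
principle.

\section{Preliminaries}\label{sec:prelim}
A statement depending on $\omega$ and $n$ holds \emph{eventually a.s.} if,
for almost every $\omega$, it holds for all $n\ge n_0(\omega)$. We use
without comment that an almost-sure property of $\omega$ holds almost surely
at all $\theta^j\omega$ simultaneously.

A set is \emph{$(\omega,n,\epsilon)$-separated} if its points are at mutual
$d_\omega^n$-distance at least $\epsilon$. Such a set has at most $L^n$
points if $M$ is covered by $L$ sets of diameter less than $\epsilon$. If it
is maximal among the separated subsets of $Z\subset M$, then the Bowen balls
of radius $\epsilon$ about its points cover $Z$.

\subsection{The narrow topology and orbit sums}
The space $\Prob(X)$ is separable and metrizable. Its topology is generated
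by the maps $\mu\mapsto\mu(f)$, where $f:X\to[-1,1]$ is $1$-Lipschitz for
the maximum metric on $\Omega\times M$. By Prohorov's theorem, a family of
probabilities on a Polish space is relatively compact exactly when it is
tight. For these facts see \cite[Chapter~8]{Bogachev}.

The measures $\E_n(\omega,x)$ generally do not have marginal $\PP$, and the
functions we integrate are only measurable in $\omega$. The next lemma deals
with both points. It plays the role of \cite[Lemmas~3.3 and~5.1]{LZZ}.

\begin{lemma}\label{lem:test}
Let $\rho\in\Prob_\PP(X)$, let $g$ be an upper normal integrand, and let
$a>\rho(g)$ be real. There is an open set $U\ni\rho$ such that,
eventually a.s.,
\[
 S_ng(\omega,x)\le na\qquad\text{for all }x\in M_n(\omega,U).
\]
Also, $\mu(g)<a$ for all $\mu\in U\cap\Prob_\PP(X)$.
\end{lemma}

\begin{proof}
First, $C_b(X)$ is dense in $\cL$. Indeed, an element of $\cL$ is an
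integrable map into the separable Banach space $C(M)$. It is therefore
approximated by finite sums $\sum_i1_{A_i}(\omega)u_i(x)$ with
$u_i\in C(M)$, and each $1_{A_i}$ is approximated in $L^1(\PP)$ by bounded
continuous functions.

By monotone convergence, there is $\phi\in\cL$ with $g\le\phi$ on almost
every fiber and $2\delta:=a-\rho(\phi)>0$. Choose $f\in C_b(X)$ with
$\|\phi-f\|<\delta$. Then $U=\{\mu:\mu(f)<a-\delta\}$ is open and contains
$\rho$. With $R(\omega)=\sup_x|\phi(\omega,x)-f(\omega,x)|$ we have
\[
 g(\omega,\cdot)\le f(\omega,\cdot)+R(\omega)\quad\text{a.s.},\qquad
 \int R\,d\PP<\delta.
\]
For the first claim, sum along the orbit and apply Birkhoff's theorem to
$R$. For the second, integrate against $\mu$.
\end{proof}

\begin{lemma}\label{lem:outside}
\textup{(a)} Each $\rho\in\Prob(X)\setminus\Inv$ has an open neighborhood
$U$ such that $M_n(\omega,U)$ is empty eventually a.s.

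\textup{(b)} For almost every $\omega$, the closure $\mathcal K_\omega$ of
$\{\E_n(\omega,x):n\ge1,\ x\in M\}$ is compact.
\end{lemma}

\begin{proof}
(a) If the marginal of $\rho$ is not $\PP$, choose $f\in C_b(\Omega)$ with
$\rho(f)<0<\PP(f)$. By Birkhoff's theorem, $U=\{\mu:\mu(f)<0\}$ works.
Otherwise $\rho$ is not invariant, and there is $f\in C_b(X)$ for which
$g=f\circ\Theta-f\in\cL$ has $\rho(g)<-1$. Apply Lemma~\ref{lem:test} with
$a=-1$. Since $|S_ng|\le2\sup|f|$, no point satisfies $S_ng\le-n$ for large
$n$.

(b) Birkhoff's theorem, applied to a countable convergence-determining
family, shows that $\frac1n\sum_{j<n}\delta_{\theta^j\omega}\to\PP$ almost
surely. These measures then form a tight family. They are the marginals of
the $\E_n(\omega,x)$, which are therefore tight because $M$ is compact.
\end{proof}

\subsection{Fiber entropy}\label{sec:entropy}
Let $\rho\in\Inv$, and let $\mathcal B_\Omega$ be the $\sigma$-algebra of
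sets $A\times M$ with $A\in\mathcal F$. By definition, $h_\rho(F)$ is the
supremum over finite measurable partitions $\mathcal Q$ of $X$ of
\[
 h_\rho(F,\mathcal Q)=\lim_{n\to\infty}\frac1n
 H_\rho\Bigl(\bigvee_{j=0}^{n-1}\Theta^{-j}\mathcal Q
 \Bigm|\mathcal B_\Omega\Bigr).
\]
We identify a finite Borel partition $\cP$ of $M$ into nonempty atoms with
$\{\Omega\times P:P\in\cP\}$, and put
$\cP_\omega^n=\bigvee_{j=0}^{n-1}(F_\omega^j)^{-1}\cP$. Since $\theta$ is
invertible, invariance of $\rho$ and uniqueness of disintegrations give
\begin{equation}\label{eq:equivariance}
 (F_\omega^j)_*\rho_\omega=\rho_{\theta^j\omega}
 \qquad\text{for all $j\ge0$, a.s.}
\end{equation}
Hence $H_n(\omega):=H_{\rho_\omega}(\cP_\omega^n)$ satisfies
$0\le H_{n+k}\le H_n+H_k\circ\theta^n$. Kingman's subadditive ergodic theorem
\cite[Theorem~10.1]{Walters} gives the standard formula
\begin{equation}\label{eq:kingman}
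 h_\rho(F,\cP)=\lim_{n\to\infty}\frac1n\int H_{\rho_\omega}(\cP_\omega^n)\,d\PP
 =\lim_{n\to\infty}\frac1nH_{\rho_\omega}(\cP_\omega^n)\qquad\text{a.s.}
\end{equation}
Call $\cP$ \emph{$\rho$-regular} if $\rho(\Omega\times\partial P)=0$ for
every $P\in\cP$.

\begin{lemma}\label{lem:partitions}
There are $\rho$-regular partitions $\cP_k$ of $M$ whose mesh tends to zero
and for which $h_\rho(F,\cP_k)\to h_\rho(F)$.
\end{lemma}

\begin{proof}
Among the balls with a given center, all but countably many have null
boundary for the $M$-marginal of $\rho$. For each $i$, cover $M$ by finitely
many such balls of radius less than $1/i$. Let $\cP_k$ be generated by the
first $k$ covers. The $\sigma$-algebras $\cP_k\vee\mathcal B_\Omega$ increase
and generate the Borel sets of $X$. For every finite partition $\mathcal Q$
of $X$, the chain rule and invariance give
\[
 h_\rho(F,\mathcal Q)\le h_\rho(F,\cP_k)
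 +H_\rho(\mathcal Q\mid\cP_k\vee\mathcal B_\Omega),
\]
and the last term tends to zero by martingale convergence.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}
We count orbits using the fact that a probability vector has at most $1/t$
entries of size at least $t$.

\begin{lemma}\label{lem:code}
Let $\rho\in\Inv$, $\epsilon>0$, and let $s>h_\rho(F)$ be real. There are an
open set $U\ni\rho$ and a constant $C$ such that, eventually a.s., every
$(\omega,n,\epsilon)$-separated subset of $M_n(\omega,U)$ has at most
$Ce^{ns}$ points.
\end{lemma}

\begin{proof}
Take a $\rho$-regular partition $\cP=\{P_1,\dots,P_\ell\}$ of mesh less than
$\epsilon$. The \emph{name} of $(\omega,x)$ is the sequence $u_0u_1\dots$
defined by $F_\omega^jx\in P_{u_j}$. By \eqref{eq:kingman}, choose $q$ with
\[
 \int H_{\rho_\omega}(\cP_\omega^q)\,d\PP+\log2<qs.
\]
For a word $w=w_0\dots w_{q-1}$, let $[w]_\omega$ be the set of $x$ for
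which the name of $(\omega,x)$ begins with $w$. Define a probability vector
on these words, and a function on $X$, by
\begin{gather*}
 p_\omega(w)=\tfrac12\bigl(\rho_\omega([w]_\omega)+\ell^{-q}\bigr),\\
 g(\omega,x)=\max\bigl\{-\log p_\omega(w):
 F_\omega^jx\in\overline{P_{w_j}}\text{ for }0\le j<q\bigr\}.
\end{gather*}
The function $g$ is an upper normal integrand: as $k\to\infty$, it is the
decreasing limit of
\[
 \max_w\Bigl\{-\log p_\omega(w)-k\sum_{j=0}^{q-1}d(F_\omega^jx,P_{w_j})\Bigr\},
\]
and these functions lie in $\cL$, with values in $[0,\log(2\ell^q)]$. The
first $q$ letters of the name always form an admissible word in the
definition of $g$. By regularity and invariance, this is the only admissible
word $\rho$-almost everywhere. Since
$p_\omega(w)\ge\rho_\omega([w]_\omega)/2$,
\[
 \rho(g)=-\int\sum_w\rho_\omega([w]_\omega)\log p_\omega(w)\,d\PP
 \le\int H_{\rho_\omega}(\cP_\omega^q)\,d\PP+\log2<qs.
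\]
Lemma~\ref{lem:test} gives an open $U\ni\rho$ such that, eventually a.s.,
$S_ng(\omega,\cdot)\le nqs$ on $M_n(\omega,U)$.

Fix such $\omega$ and $n\ge q$. For $0\le r<q$, put
$J_r=\{0\le j<n:j\equiv r\pmod q\}$. The formula
\[
 \pi_r(u)=\ell^{-r}\prod_{j\in J_r}p_{\theta^j\omega}(u_j\dots u_{j+q-1})
\]
defines a probability vector on the words of length $n_r=r+q\,\#J_r\ge n$.
The $q$ sets $J_r$ partition $\{0,\dots,n-1\}$. So for each
$x\in M_n(\omega,U)$ there is an $r$ with
$\sum_{j\in J_r}g(\Theta^j(\omega,x))\le ns$. The first $n_r$ letters of the
name of $(\omega,x)$ then form a word $u$ with
$\pi_r(u)\ge\ell^{-q}e^{-ns}$. For each $r$, at most $\ell^qe^{ns}$ words
have this property. Separated points have names that differ within the first
$n$ letters, so the lemma holds with $C=q\ell^q$.
\end{proof}

The scale at which \eqref{eq:up} takes effect may depend on $\omega$. We
therefore select neighborhoods for all rational scales before fixing
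$\omega$.

\begin{proposition}\label{prop:local}
Let $T$ be an upper energy function. The following holds for all $\omega$ in
a set $\Omega_1$ of full measure. For every $\rho\in\Prob(X)$ and every real
$c<I_T(\rho)$, some open set $U\ni\rho$ satisfies
\begin{equation}\label{eq:local}
 \limsup_{n\to\infty}\frac1n\log\nu_\omega(M_n(\omega,U))\le-c.
\end{equation}
\end{proposition}

\begin{proof}
Fix rationals $\epsilon>0$ and $t$. We claim that for each $\rho$ with
$I_T(\rho)>t$ there are an open set $U\ni\rho$ and a constant $C$ such that,
eventually a.s.,
\begin{equation}\label{eq:sum}
 \sum_{x\in\Gamma}e^{-S_nT(\omega,x)}\le Ce^{-nt}
 \quad\text{for all $(\omega,n,\epsilon)$-separated }
 \Gamma\subset M_n(\omega,U).
\end{equation}
For $\rho\notin\Inv$ this follows from Lemma~\ref{lem:outside}(a). For
$\rho\in\Inv$, choose $s$ with $h_\rho(F)<s<\rho(T)-t$.
Lemma~\ref{lem:code} gives $\#\Gamma\le Ce^{ns}$ for one neighborhood, and
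Lemma~\ref{lem:test}, applied to $-T$, gives $S_nT\ge n(s+t)$ for another.
Their intersection satisfies \eqref{eq:sum}.

Since $\Prob(X)$ is second countable, a countable family
$\mathcal U_{\epsilon,t}$ of these neighborhoods covers $\{I_T>t\}$. Let
$\Omega_1$ be a set of full measure on which \eqref{eq:up} holds and on
which, for all rational $\epsilon>0$ and $t$ and all
$U\in\mathcal U_{\epsilon,t}$, \eqref{eq:sum} holds for large $n$.

Now let $\omega\in\Omega_1$ and $c<I_T(\rho)$. Choose a rational $t$ with
$c<t<I_T(\rho)$. By \eqref{eq:up}, there is a rational $\epsilon>0$ with
$\sup_x\Delta_n(\omega,x,\epsilon)\le t-c$ for large $n$. Take
$U\in\mathcal U_{\epsilon,t}$ containing $\rho$, and a maximal
$(\omega,n,\epsilon)$-separated subset $\Gamma$ of $M_n(\omega,U)$. For
large $n$,
\[
 \nu_\omega(M_n(\omega,U))
 \le\sum_{x\in\Gamma}\nu_\omega(B_\omega(x,n,\epsilon))
 \le e^{n(t-c)}\sum_{x\in\Gamma}e^{-S_nT(\omega,x)}\le Ce^{-nc}.\qedhere
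\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Omega_{\rm up}\subset\Omega_1$ be a set of full measure on which
$\mathcal K_\omega$ is compact. Let $\omega\in\Omega_{\rm up}$ and let $K$ be
closed. We may assume $\inf_KI_T>-\infty$. For real $c<\inf_KI_T$, cover the
compact set $K\cap\mathcal K_\omega$ by finitely many open sets $U_i$
satisfying \eqref{eq:local}. Then
$M_n(\omega,K)\subset\bigcup_iM_n(\omega,U_i)$, so the left side of
\eqref{eq:UB} is at most $-c$. Let $c$ increase to $\inf_KI_T$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}
Specification enters only through the following packing lemma, whose proof
is given in the next section.

\begin{lemma}\label{lem:pack}
Let $\Theta$ have almost-sure fiber specification. Let $\rho\in\Inv$, let
$U\ni\rho$ be open, and let $s<h_\rho(F)$ be real. There is $\epsilon>0$
such that, eventually a.s., $M_n(\omega,U)$ contains at least $e^{ns}$
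pairwise disjoint balls $B_\omega(y,n,\epsilon)$.
\end{lemma}

Here $\rho$ need not be ergodic, and its entropy may be zero or infinite.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First fix an open set $G$, which we may assume meets $\Inv$. Take
$\rho\in G\cap\Inv$ and real numbers $s<h_\rho(F)$ and $a>\rho(T)$. By
Lemma~\ref{lem:test}, there is an open $U$ with $\rho\in U\subset G$ such
that $S_nT(\omega,\cdot)\le na$ on $M_n(\omega,U)$ eventually a.s. Apply
Lemma~\ref{lem:pack} to $U$ and $s$.

Since $\Delta_n$ is nondecreasing in the radius, \eqref{eq:low} gives
$\liminf_n\inf_x\Delta_n(\omega,x,\epsilon)\ge0$ for every fixed
$\epsilon>0$. The balls of Lemma~\ref{lem:pack} have their centers in
$M_n(\omega,U)$, so each has $\nu_\omega$-mass at least $e^{-na-o(n)}$,
uniformly in the ball. Adding these masses yields
\[
 \liminf_{n\to\infty}\frac1n\log\nu_\omega(M_n(\omega,G))\ge s-a
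 \qquad\text{a.s.}
\]
The supremum of $s-a$ over all admissible triples $(\rho,s,a)$ is
$-\inf_GI_T$. Taking a sequence of triples that approaches it proves
\eqref{eq:LB} almost surely for this $G$.

Let $\Omega_{\rm low}$ be a set of full measure on which \eqref{eq:LB} holds
for every member of a countable base of $\Prob(X)$. An open set $G$ is the
union of the basic sets $V\subset G$, and
$\inf_GI_T=\inf_{V\subset G}\inf_VI_T$. Hence \eqref{eq:LB} holds on
$\Omega_{\rm low}$ for all open $G$.
\end{proof}

\section{Proof of the auxiliary lemma for the lower bound}\label{sec:pack}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
\emph{Step 1. Choice of constants.}
By Lemma~\ref{lem:partitions}, there is a $\rho$-regular partition $\cP$ with
$h:=h_\rho(F,\cP)>s$. Put $\ell=\#\cP$. Choose $1$-Lipschitz functions
$f_1,\dots,f_k:X\to[-1,1]$ and $0<\delta<(h-s)/2$ such that
\begin{equation}\label{eq:nbhd}
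 \{\mu:|\mu(f_i)-\rho(f_i)|<3\delta\text{ for }1\le i\le k\}\subset U.
\end{equation}
Let $N_r(x)$ be the number of atoms $P\in\cP$ with $d(x,P)<r$. Then
$1\le N_r\le\ell$, and $N_r(x)=1$ for small $r$ if $x$ lies on the boundary
of no atom. By dominated convergence, we can fix $0<\epsilon<\delta/4$ with
\begin{equation}\label{eq:boundary}
 \int\log N_{6\epsilon}(x)\,d\rho(\omega,x)<\delta.
\end{equation}
Let $m=m(\epsilon)$ be the specification gap, and fix an integer $q>m$ with
\begin{equation}\label{eq:q}
 (2+\log\ell)\,m/q<\delta.
\end{equation}
From now on $\omega$ is fixed. We require specification at accuracy
$\epsilon$, the identities \eqref{eq:equivariance} and \eqref{eq:kingman},
and the conclusion of Birkhoff's theorem for the bounded functions
$\omega\mapsto\rho_\omega(f_i(\omega,\cdot))$ and
$\omega\mapsto\rho_\omega(\log N_{6\epsilon})$. Almost every $\omega$
qualifies.

\smallskip
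\emph{Step 2. Gluing independent segments.}
Cut $\{0,\dots,n-1\}$ into consecutive blocks of length $q$, the last one
possibly shorter. Independently for each block, with first element $t$, draw
a point $z_t$ with law $\rho_{\theta^t\omega}$, and put
$z_{t+j}=F_{\theta^t\omega}^jz_t$ on the rest of the block. Write
$\mathbf P$ and $\mathbf E$ for probability and expectation in this
experiment. By \eqref{eq:equivariance}, each block of $(z_j)$ has the same
law as the corresponding block of the orbit $(F_\omega^jx)$ of a
$\rho_\omega$-distributed point $x$. In particular, $z_j$ has law
$\rho_{\theta^j\omega}$.

Let $J$ be the set of times $0\le j<n$ whose remainder modulo $q$ is less
than $q-m$. It omits at most $nm/q$ times, and consists of initial parts of
the blocks, with $m$ omitted times between consecutive parts. By
specification, for every outcome some $x\in M$ has
$d(F_\omega^jx,z_j)<\epsilon$ for all $j\in J$.

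Fix a nonrandom maximal $(\omega,n,2\epsilon)$-separated set
$\Gamma\subset M$. The point $x$ is at $d_\omega^n$-distance less than
$2\epsilon$ from $\Gamma$, so some $Y\in\Gamma$ satisfies
\begin{equation}\label{eq:shadow}
 d(F_\omega^jY,z_j)<3\epsilon\qquad\text{for all }j\in J.
\end{equation}
Taking the first such point in a fixed ordering of $\Gamma$ makes $Y$ a
random variable with finitely many values. The balls
$B_\omega(y,n,\epsilon)$, $y\in\Gamma$, are disjoint. It therefore suffices
to show that
\[
 A=\{y\in\Gamma:B_\omega(y,n,\epsilon)\subset M_n(\omega,U)\}
\]
has at least $e^{ns}$ elements for large $n$.

\smallskip
\emph{Step 3. The point $Y$ lies in $A$ with high probability.}
Put $Z_i=\frac1n\sum_{j<n}f_i(\theta^j\omega,z_j)$. By the choice of
$\omega$, we have $\mathbf EZ_i\to\rho(f_i)$. The block sums are
independent, and each is bounded in modulus by the length of its block, so
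$\operatorname{Var}Z_i\le q/n$. By Chebyshev's inequality, the event that
$|Z_i-\rho(f_i)|<\delta$ for all $i$ has probability tending to one. For
every $x\in B_\omega(Y,n,\epsilon)$, \eqref{eq:shadow} and \eqref{eq:q} give
\[
 \Bigl|\frac1nS_nf_i(\omega,x)-Z_i\Bigr|\le4\epsilon+\frac{2m}q<2\delta.
\]
By \eqref{eq:nbhd}, $Y\in A$ on that event. Thus $\mathbf P(Y\notin A)\to0$,
and $A\ne\varnothing$ for large $n$. Conditioning on whether $Y\in A$, and
using $\log\#\Gamma=O(n)$, we bound the Shannon entropy of $Y$:
\begin{equation}\label{eq:HY}
 H(Y)\le\log2+\log\#A+\mathbf P(Y\notin A)\log\#\Gamma=\log\#A+o(n).
\end{equation}

\smallskip
\emph{Step 4. The point $Y$ has large entropy.}
Let $\xi_j$ be the atom of $\cP$ containing $z_j$, and let
$\xi=(\xi_0,\dots,\xi_{n-1})$. Entropy is additive for independent variables
and subadditive in general. Summing over the blocks $\Lambda$ and using
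\eqref{eq:kingman}, we get
\begin{equation}\label{eq:Hxi}
 H(\xi)=\sum_\Lambda
 H_{\rho_\omega}\Bigl(\bigvee_{j\in\Lambda}(F_\omega^j)^{-1}\cP\Bigr)
 \ge H_{\rho_\omega}(\cP_\omega^n)=nh+o(n).
\end{equation}
Let $j\in J$. Once $Y$ is known, \eqref{eq:shadow} leaves at most
$N_{3\epsilon}(F_\omega^jY)$ possible values for $\xi_j$. This number is at
most $N_{6\epsilon}(z_j)$, again by \eqref{eq:shadow}. Hence
\[
 H(\xi_j\mid Y)\le\mathbf E\log N_{3\epsilon}(F_\omega^jY)
 \le\mathbf E\log N_{6\epsilon}(z_j)
 =\rho_{\theta^j\omega}(\log N_{6\epsilon}).
\]
For $j\notin J$ we use $H(\xi_j\mid Y)\le\log\ell$. By the choice of
$\omega$, \eqref{eq:boundary} and \eqref{eq:q}, for large $n$,
\begin{equation}\label{eq:Hcond}
 H(\xi\mid Y)\le\sum_{j=0}^{n-1}\rho_{\theta^j\omega}(\log N_{6\epsilon})
 +\frac{nm}q\log\ell\le2n\delta.
\end{equation}
Since $H(Y)\ge H(\xi)-H(\xi\mid Y)$, the estimates
\eqref{eq:HY}--\eqref{eq:Hcond} give $\log\#A\ge n(h-2\delta)-o(n)$. As
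$h-2\delta>s$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:ldp} and its corollary}\label{sec:ldp}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Both bounds hold on $\Omega_{\rm LD}=\Omega_{\rm up}\cap\Omega_{\rm low}$.
Fix one $\omega$ in this set. Taking $G=K=\Prob(X)$ gives $\inf I_T=0$. In
particular, $h_\rho(F)\le\rho(T)<\infty$ on $\Inv$.

Let $\rho\in\Prob(X)$ and $c<I_T(\rho)$, and take the neighborhood $U$ of
Proposition~\ref{prop:local}. Comparing \eqref{eq:local} with \eqref{eq:LB}
for $G=U$ shows that $I_T\ge c$ on $U$. Thus $I_T$ is lower semicontinuous.
Its sublevel sets are closed and lie in $\Prob_\PP(X)$, which is tight
because $\PP$ is tight and $M$ is compact. They are therefore compact.

Finally, $\rho\mapsto\rho(T)$ is upper semicontinuous on $\Inv$ by the last
assertion of Lemma~\ref{lem:test}. Hence so is
$h_\rho(F)=\rho(T)-I_T(\rho)$.
\end{proof}

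\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
Suppose that probabilities $Q_n$ on a metric space satisfy the large
deviation principle with good rate function $I$. By the contraction
principle \cite[Theorem~4.2.1]{DZ}, their images under a continuous real
function $\psi$ satisfy it with good rate function
$a\mapsto\inf_{\psi^{-1}(a)}I$. By Varadhan's lemma
\cite[Theorem~4.3.1]{DZ},
$\frac1n\log\int e^{n\Phi}\,dQ_n\to\sup(\Phi-I)$ for every bounded continuous
$\Phi$. Apply these results to $Q_n=\E_n(\omega,\cdot)_*\nu_\omega$, with
$I=I_T$ and $\psi(\rho)=\rho(g)$.
\end{proof}

\end{document}
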